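\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\ph\varphi
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\nn{{[0,\infty)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The membership criterion for archimedean semirings]
{A short proof of the membership criterion\\for archimedean semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a weakly divisible archimedean semiring of a commutative ring $A$.
Schweighofer showed that an element $a\in A$ which is nonnegative on the
representation space of $T$ belongs to $T$ if $a=b_1t_1+\dots+b_mt_m$ with
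$t_i\in T$ and with $b_i\in A$ positive at the zeros of $a$ in that space.
His proof rests on a local form of P\'olya's theorem. A later and shorter
proof uses pure states and the Krein--Milman theorem.

We prove the criterion from scratch in about one page, using one algebraic
identity and Zorn's lemma. No topology on the representation space and no
convexity theory is needed. The Real Representation Theorem is not assumed and
is obtained as a special case.
\end{abstract}
\maketitle

\section{Archimedean semirings and their modules}\label{intro}

All rings below are commutative with $1$, and ring homomorphisms send $1$ to
$1$. We fix a ring $A$ and write $\N=\{0,1,2,\dots\}$.

\begin{definition}
A \emph{semiring} of $A$ is a subset $T$ that contains $0$ and $1$ and is
stable under sums and products. It is \emph{archimedean} if $A=\Z+T$, and
\emph{weakly divisible} if some integer $r\ge2$ is invertible in $A$ with
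$\frac1r\in T$. A \emph{$T$-module} is a set $M\subset A$ with $1\in M$,
$M+M\subset M$ and $TM\subset M$.
\end{definition}

Every $T$-module $M$ contains $T$, and we allow $-1\in M$. For $x\in A$, the set
$$M-Tx:=\{y-tx\mid y\in M,\ t\in T\}$$
is a $T$-module containing $M$ and $-x$. We denote by $S(M)$ the set of ring
homomorphisms $\ph:A\to\R$ with $\ph(M)\subset\nn$. An element $a\in A$ is
regarded as the function $\ph\mapsto\ph(a)$ on $S(M)$, and $S_{a=0}(M)$ is its
set of zeros.

For a weakly divisible archimedean semiring $T$, the Real Representation
Theorem states that every element strictly positive on $S(T)$ lies in $T$.
Schweighofer \cite[Theorem 10]{sw} extended it to elements with zeros. His
criterion is Theorem \ref{criterion} below. He proved it by localizing
P\'olya's theorem on the simplex, passing to quotients of $\Z[X_1,\dots,X_n]$,
and reducing to finitely generated rings and semirings by two compactness
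arguments.

The simplest earlier proof we know of was suggested by Handelman and carried
out, more generally for modules, by Burgdorf, Scheiderer and Schweighofer
\cite[Introduction and Section 6]{bss}. It has two ingredients. One is the
positivity criterion of Effros, Handelman and Shen for groups with an order
unit \cite{ehs}, \cite[Theorem 2.5]{bss}, which rests on the separation of
convex sets, the compactness of the state space and the Krein--Milman theorem.
The other is a multiplicative law for pure states on ideals
\cite[Proposition 4.1]{bss}. This approach yields $na\in T$ for some integer
$n\ge1$, so a further step is needed to reach $a\in T$.

The proof in Section \ref{main} needs none of these tools, and it quotes no
result other than Zorn's lemma. Its two lemmas are taken from the classical
algebraic proof of the Real Representation Theorem, which goes back to Krivine
\cite{kri} and to Becker and Schwartz \cite{bs}; see \cite[Chapter 5]{mar}.
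We make one change: in the classical descent argument we replace $1$ by an
arbitrary element $u$ of the module. The idea of measuring against an order
unit of an ideal instead of against $1$ is borrowed from the pure state
approach. Our contribution is the observation that, after this change, the
whole criterion follows in a few lines by running the descent twice.
Section \ref{comparison} compares this with the known argument for preorders.

\section{The membership criterion}\label{main}

From now on, $T$ is an archimedean semiring of $A$ with $\frac1r\in T$ for an
integer $r\ge2$. Let $D:=\Z[\frac1r]$, a dense subring of $\R$. We use the same
symbol for an element of $D$ and for its image under the canonical homomorphism
$D\to A$, which need not be injective. The nonnegative elements of $D$ then
lie in $T$. Since $T$ is archimedean, each $x\in A$ satisfies $N\pm x\in T$ for
all large $N\in\N$.

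We start with the descent.

\begin{lemma}\label{descent}
Let $M$ be a $T$-module, $u\in M$ and $x\in A$. Suppose that
$$-u\in M-Tx\qquad\text{and}\qquad x+Nu\in M\text{ for some $N\in\N$.}$$
Then $x-\ep u\in M$ for some $0<\ep\in D$. In particular, $x\in M$.
\end{lemma}

\begin{proof}
Take $t\in T$ with $tx-u\in M$ and a power $k$ of $r$ with $k-t\in T$. For
$\ep:=\frac1k$ we have $1-\ep t\in T$. If $0\le\la\in D$ and $x+\la u\in M$,
then
\begin{equation}\label{identity}
x+(\la-\ep)u=(1-\ep t)(x+\la u)+\ep(tx-u)+\ep\la tu\in M.
\end{equation}
Apply this successively to $\la=N,\ N-\ep,\ \dots,\ \ep,\ 0$.
\end{proof}

For $u=1$, the second hypothesis of Lemma \ref{descent} holds automatically.
This special case also supplies the points of $S(M)$.

\begin{lemma}\label{point}
If $M$ is a $T$-module with $-1\notin M$, then $S(M)\neq\emptyset$.
\end{lemma}

\begin{proof}
By Zorn's lemma, we may enlarge $M$ so that it is maximal among the
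$T$-modules not containing $-1$. If $x\notin M$, then $-1\notin M-Tx$ by Lemma
\ref{descent}, whence $-x\in M$ by maximality. Thus $M\cup-M=A$. Moreover, $M$
contains no negative $\la\in D$, because $-1\in\N\la+\N$ for such $\la$. Put
$$\ph(x):=\sup\{\la\in D\mid x-\la\in M\}\qquad(x\in A).$$
This is a real number: if $N\pm x\in T$, the set contains $-N$ and is bounded
above by $N$. The definition gives $\ph(1)=1$, $\ph(M)\subset\nn$ and
$\ph(x+y)\ge\ph(x)+\ph(y)$.

For $\la\in D$ with $\la>\ph(x)$, we have $x-\la\notin M$ and so $\la-x\in M$.
Hence $\ph(-x)\ge-\ph(x)$, and consequently
$\ph(y)\ge\ph(x+y)+\ph(-x)\ge\ph(x+y)-\ph(x)$. So $\ph$ is additive, and
therefore $D$-linear.

Let $t\in T$. For $\la\in D$ with $\la<\ph(x)$, we have $x-\la\in M$, so
$t(x-\la)\in M$ and $\ph(tx)\ge\la\ph(t)$. Letting $\la$ tend to $\ph(x)$ gives
$\ph(tx)\ge\ph(t)\ph(x)$. Replacing $x$ by $-x$ gives equality. As $A=\Z+T$,
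it follows that $\ph$ is a ring homomorphism.
\end{proof}

We can now prove the criterion.

\begin{theorem}[Schweighofer]\label{criterion}
Let $T$ be a weakly divisible archimedean semiring of $A$, and let
$$a=b_1t_1+\dots+b_mt_m\qquad(b_i\in A,\ t_i\in T).$$
If $a\ge0$ on $S(T)$ and each $b_i$ is strictly positive on $S_{a=0}(T)$, then
$a\in T$.
\end{theorem}

\begin{proof}
By hypothesis, no $\ph\in S(T)$ satisfies both $\ph(a)\le0$ and $\ph(b_i)\le0$.
So Lemma \ref{point} gives $-1\in(T-Ta)-Tb_i$ for each $i$. Lemma
\ref{descent}, applied to the module $T-Ta$ with $u=1$ and $x=b_i$, yields
$0<\ep_i\in D$ with
$$b_i-\ep_i\in T-Ta.$$
Now set $u:=\ep_1t_1+\dots+\ep_mt_m\in T$. Then
$$-u=-a+\sum_{i=1}^m(b_i-\ep_i)t_i\in T-Ta,$$
and for $N\in\N$ so large that all $b_i+N\ep_i$ lie in $T$,
$$a+Nu=\sum_{i=1}^m(b_i+N\ep_i)t_i\in T.$$
Lemma \ref{descent}, applied to the module $T$ with this $u$ and $x=a$, gives
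$a\in T$.
\end{proof}

\begin{corollary}[Real Representation Theorem]\label{rrt}
A weakly divisible archimedean semiring $T$ of $A$ contains every $a\in A$ that
is strictly positive on $S(T)$.
\end{corollary}

\begin{proof}
Here $S_{a=0}(T)$ is empty, so we can take $m=1$, $b_1=a$ and $t_1=1$.
\end{proof}

\begin{remark}
The same proof gives a version for any $T$-module $M$
(cf.\ \cite[Section 6]{bss}). Keep $t_i\in T$, and assume only that $a\ge0$ on
$S(M)$ and $b_i>0$ on $S_{a=0}(M)$. Working with $M-Ta$ in place of $T-Ta$, and
with the module $M$ in the last step, we obtain $a\in M$.
\end{remark}

\section{Comparison with the proof for preorders}\label{comparison}

When $T$ contains all squares, \cite[Section 3]{sw} has a short second proof of
Theorem \ref{criterion}, based on work of Kuhlmann, Marshall and Schwartz
\cite{kms}. One applies Corollary \ref{rrt} to the preorder $T-a^2T$ to get
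$b_i\in T-a^2T$, deduces $a(1+at)\in T$ for some $t\in T$, and cancels the
second factor. Our proof follows the same outline. However, two obstacles to
using that outline for general semirings are pointed out in \cite{sw}, and we
explain how each is avoided.

First, $T-a^2T$ need not be a semiring. We use $T-Ta$ instead, and only as a
module. This suffices because its elements are only ever multiplied by elements
of $T$.

Second, a strictly positive factor cannot in general be cancelled. The
following example is \cite[Example 16]{sw}.

\begin{example}
Let $T\subset\R[X]$ be the archimedean semiring generated by $\nn$, $1+X$,
$1-X$ and $u:=X^2+X^4$. Put $x:=X^2$ and
$$t:=1+X^2=\tfrac12(1+X)^2+\tfrac12(1-X)^2\in T.$$
Then $tx=u\in T$, so $-u\in T-Tx$. But $x\notin T$, since every element of $T$
that vanishes at $0$ is divisible by $u$.
\end{example}

Lemma \ref{descent} shows what is missing in this example: a lower bound
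$x+Nu\in T$. Handelman \cite[Lemma 2]{han} proved a closely related
cancellation statement for unperforated ordered rings by means of pure traces.
In Theorem \ref{criterion}, the identity $a=\sum_ib_it_i$ provides exactly this
lower bound, and the cancellation is then carried out by (\ref{identity})
alone.

\begin{thebibliography}{BSS}

\bibitem[BS]{bs}
E. Becker, N. Schwartz,
Zum Darstellungssatz von Kadison-Dubois,
Arch. Math. 40 (1983), 421--428.

\bibitem[BSS]{bss}
S. Burgdorf, C. Scheiderer, M. Schweighofer,
Pure states, nonnegative polynomials and sums of squares,
Comment. Math. Helv. 87 (2012), 113--140. Numbering as in arXiv:0905.4161.

\bibitem[EHS]{ehs}
E. G. Effros, D. E. Handelman, C.-L. Shen,
Dimension groups and their affine representations,
Amer. J. Math. 102 (1980), 385--407.

\bibitem[Han]{han}
D. Handelman,
In praise of order units,
arXiv:1009.5738.

\bibitem[Kri]{kri}
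J.-L. Krivine,
Anneaux pr\'eordonn\'es,
J. Anal. Math. 12 (1964), 307--326.

\bibitem[KMS]{kms}
S. Kuhlmann, M. Marshall, N. Schwartz,
Positivity, sums of squares and the multi-dimensional moment problem II,
Adv. Geom. 5 (2005), 583--606.

\bibitem[Mar]{mar}
M. Marshall,
Positive polynomials and sums of squares,
Math. Surveys Monogr. 146, Amer. Math. Soc., Providence, 2008.

\bibitem[Sch]{sw}
M. Schweighofer,
A criterion for membership in archimedean semirings,
arXiv:math/0409443 (2004); we use the numbering of this preprint. Published in
revised form as: Certificates for nonnegativity of polynomials with zeros on
compact semialgebraic sets, Manuscripta Math. 117 (2005), 407--428.

\end{thebibliography}

\end{document}
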